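\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz-cd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Flat}{Flat}
\DeclareMathOperator{\Qco}{Qco}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\class}[1]{\mathcal{#1}}
\newcommand{\til}[1]{\widetilde{\mathcal{#1}}}
\newcommand{\dw}[1]{dw\til{#1}}
\newcommand{\ex}[1]{ex\til{#1}}
\newcommand{\dg}[1]{dg\til{#1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

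\title{Mock homotopy categories of projectives on arbitrary schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{model structure, cotorsion pair, recollement, flat sheaf,
weak Vop\v{e}nka principle}
\subjclass[2020]{18N40, 18G25, 18G80, 14F08}

\begin{abstract}
Gillespie obtained Murfet's recollement for the mock homotopy category of
projectives from three abelian model structures, on any scheme with a flat
generator. We construct the model structures and the recollement on every
scheme. They live on complexes of presheaves on the affine opens. Among
quasi-compact quasi-separated schemes, flat quasi-coherent sheaves give the same
category exactly in the semi-separated case. The three categories in the
recollement are compactly generated on every quasi-compact quasi-separated
scheme with coherent affine rings. We then consider Gillespie's version for a
hereditary cotorsion pair in a Grothendieck category. Assuming the weak
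Vop\v{e}nka principle, cogeneration by a set can be replaced by the necessary
condition that the pair be complete. We show in ZFC that the analogous statement
fails in a bicomplete abelian category with a projective generator.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a scheme and let $\D(\Flat X)$ be the homotopy category of complexes
of flat quasi-coherent sheaves, modulo the exact complexes with flat cycles. For
$X=\operatorname{Spec}R$, Neeman \cite{neeman-flat} identified this with
$K(\Proj R)$. Murfet \cite{murfet} called it the \emph{mock homotopy category of
projectives}. For noetherian semi-separated $X$ he showed that it is compactly
generated and that it is the middle term of a recollement whose right hand term
is the derived category of $X$. Gillespie \cite[Theorem~4.5]{gillespie-mock}
derived this recollement from three abelian model structures, assuming only that
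$\Qco(X)$ has a flat generator. He also replaced the flat cotorsion pair by any
hereditary cotorsion pair in a Grothendieck category which is cogenerated by a
set and whose left class is generating \cite[Theorem~4.7]{gillespie-mock}.

This paper is about the two hypotheses: the flat generator and the cogenerating
set. The first is a real restriction. Sl\'avik and \v{S}\v{t}ov\'{\i}\v{c}ek
\cite{slavik-stovicek} proved that a quasi-compact quasi-separated scheme has a
flat generator if and only if it is semi-separated, meaning that intersections
of two affine opens are affine. Later models for $\D(\Flat X)$, such as those of
\cite{estrada-slavik, positselski-pair}, assume semi-separatedness. Positselski's
contraherent cosheaves \cite{positselski-cosheaves} give a different approach to
contraderived categories, which does reach noetherian schemes that are not
semi-separated.

Our first goal is to remove the flat generator altogether. We work with
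complexes of presheaves of modules on the affine opens of $X$. The cofibrant
objects are the complexes of flat modules which are quasi-coherent up to
\emph{pure} quasi-isomorphism. Theorem~\ref{thm-main} gives, for \emph{every}
scheme, three hereditary abelian model structures and a recollement
\[
K_{m,ac}(X)\longrightarrow K_m(X)\longrightarrow \D_{qc}(X).
\]
Here $\D_{qc}(X)$ is the derived category of complexes of $\OO_X$-modules with
quasi-coherent homology. Theorem~\ref{thm-comparison} shows that this is the
recollement of Murfet and Gillespie when $X$ is quasi-compact and
semi-separated. It also shows that on every other quasi-compact quasi-separated
scheme $\D(\Flat X)$ misses some objects of $K_m(X)$. In
Theorem~\ref{thm-compact} we extend Murfet's compact generation theorem to all
quasi-compact quasi-separated schemes with coherent affine rings, and so to all
noetherian schemes.

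Our second goal concerns the cogenerating set. It is used in
\cite{gillespie-mock}, and is still assumed in \cite{positselski-pair}, to make
the small object argument available. The model structures can only exist if the
given cotorsion pair is complete, so the best possible statement is that
completeness suffices. We prove this in Corollary~\ref{cor-wvp} under the weak
Vop\v{e}nka principle. We have not been able to decide whether it holds in ZFC.
Proposition~\ref{prop-counterexample} shows that no proof can work in all
bicomplete abelian categories, even for the projective cotorsion pair. The weak
Vop\v{e}nka principle is used only in Corollary~\ref{cor-wvp} and the remark
after it.

\section{Notation and preliminaries}

We collect the results that will be quoted. Until
Section~\ref{subsec-counterexample}, $\G$ is a Grothendieck category. Complexes
are indexed homologically, $\Sigma$ is the suspension, and $\E$ is the class of
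exact complexes. We write $S^n(A)$ and $D^n(A)$ for the sphere and disk on an
object $A$. Morphisms in the homotopy category $K(\G)$ are denoted $\Hom_K$,
while $\Hom^\bullet$ is the total Hom complex. The superscript $\perp$ always
refers to $\Ext^1$.

\subsection{Hovey triples}

We identify an abelian model structure with its triple of cofibrant, trivial and
fibrant objects. Its \emph{core} is the intersection of the three classes. In
the hereditary case the homotopy category is the category of cofibrant and
fibrant objects, modulo the maps factoring through the core.

\begin{theorem}[Gillespie]\label{thm-gillespie}
In an abelian category the following hold.
\begin{enumerate}
\item \cite[Theorem~1.1]{gillespie-triples} Let $(\Q,\til{R})$ and
$(\til{Q},\class{R})$ be complete hereditary cotorsion pairs with
$\til{Q}\subseteq\Q$, $\til{R}\subseteq\class{R}$ and
$\Q\cap\til{R}=\til{Q}\cap\class{R}$. There is a unique Hovey triple
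$(\Q,\class{W},\class{R})$ with $\Q\cap\class{W}=\til{Q}$ and
$\class{W}\cap\class{R}=\til{R}$.
\item \cite[Theorem~3.5]{gillespie-mock} Let
$\class{M}_i=(\Q_i,\class{W}_i,\class{R})$, for $i=1,2,3$, be hereditary Hovey
triples with the same core. If $\Q_3\subseteq\Q_1$ and
$\class{W}_3\cap\Q_1=\Q_2$, there is a recollement
$\Ho(\class{M}_2)\to\Ho(\class{M}_1)\to\Ho(\class{M}_3)$. The first functor is
induced by $\Q_2\subseteq\Q_1$ and the second is the canonical quotient functor.
\end{enumerate}
\end{theorem}

\subsection{Chain complexes}

Let $(\class{A},\class{B})$ be a complete hereditary cotorsion pair in $\G$. As
usual, $\dw{A}$ is the class of complexes with components in $\class{A}$, and
$\ex{A}=\dw{A}\cap\E$. The class $\til{A}$ consists of the exact complexes with
cycles in $\class{A}$. The same notation is used for $\class{B}$. A complex in
$\dw{A}$ belongs to $\dg{A}$ if all its maps to complexes in $\til{B}$ are null
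homotopic, and $\dg{B}$ is defined dually.

By Yang and Ding \cite{yang-ding}, $(\dg{A},\til{B})$ and $(\til{A},\dg{B})$ are
complete hereditary cotorsion pairs, and $(\dg{A},\E,\dg{B})$ is a Hovey triple
with homotopy category $\D(\G)$. No cogenerating set is needed for this. The
classes $\dw{A}$ and $\E$ are also left classes of cotorsion pairs. They are the
left orthogonals of the disks on objects of $\class{B}$ and of the spheres on
injectives, respectively. Finally, if $Q\in\dw{A}$ and $Y\in\dw{B}$, then every
extension of $Q$ by $Y$ splits degreewise, so
\begin{equation}\label{eq-ext}
\Ext^1(Q,Y)\cong\Hom_K(Q,\Sigma Y).
\end{equation}

\subsection{Purity}\label{subsec-purity}

A complex of modules is \emph{K-flat} if tensoring with it preserves exact
complexes. For a complex $C$ of flat modules the following standard conditions
are equivalent:
\begin{itemize}
\item $C$ is exact with flat cycles;
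\item $N\otimes C$ is exact for every finitely presented module $N$;
\item $Y\otimes C$ is exact for every complex $Y$;
\item $C$ is exact and K-flat.
\end{itemize}
We then call $C$ \emph{pure exact}. Every map from a complex of projectives to
such a $C$ is null homotopic \cite[Theorem~8.6]{neeman-flat}. A map between
complexes of flat modules is a \emph{pure quasi-isomorphism} if its cone is pure
exact.

The next lemma is a form of the usual purity argument; compare
\cite{holm-jorgensen}.

\begin{lemma}\label{lemma-purity}
In the category of modules over a small preadditive category, let $\class{X}$ be
the common kernel of a family of additive functors to abelian groups which
preserve direct limits. If $\class{X}$ is closed under extensions and contains a
generating set, then $(\class{X},\class{X}^\perp)$ is a complete cotorsion pair.
\end{lemma}

\begin{proof}
A pure exact sequence is a direct limit of split ones, so each of the functors
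keeps it exact. Hence $\class{X}$ is closed under pure submodules and pure
quotients, as well as direct limits. There is a cardinal $\kappa$ such that
every nonzero module has a nonzero pure submodule of cardinality at most
$\kappa$. By transfinite induction, $\class{X}$ is the class of transfinite
extensions of its members of cardinality at most $\kappa$. Thus $\class{X}$ is
deconstructible, closed under retracts and generating. Such a class is the left
class of a complete cotorsion pair \cite[Proposition~2.4]{gillespie-mock}.
\end{proof}

\section{Recollements from classes of complexes}

Fix a complete hereditary cotorsion pair $(\class{A},\class{B})$ in $\G$. We will
need to replace $\dw{A}$ by smaller classes of cofibrant objects. Cotorsion
pairs of complexes which are closed under suspension were studied in
\cite{bravo-etal}, and other recollements attached to $(\class{A},\class{B})$
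can be found in \cite{bazzoni-tarantino}.

\begin{definition}
A class $\Q\subseteq\Ch(\G)$ is \emph{admissible} if it is the left class of a
cotorsion pair, is closed under $\Sigma^{\pm1}$, and satisfies
$\til{A}\subseteq\Q\subseteq\dw{A}$. It is \emph{complete} if $(\Q,\Q^\perp)$ is
complete. We put
\[
\class{N}(\Q)=\{\,T\in\Ch(\G)\mid \Hom_K(Q,T)=0\text{ for all }Q\in\Q\,\}.
\]
\end{definition}

The classes $\til{A}$, $\dg{A}$ and $\dw{A}$ are admissible. If $\Q$ is
admissible, so are $\Q\cap\E$ and $\Q\cap\dg{A}$.

\begin{lemma}\label{lemma-admissible}
Let $\Q$ be admissible.
\begin{enumerate}
\item We have $\Q^\perp=\dw{B}\cap\class{N}(\Q)\subseteq\dg{B}$. A complex
$Q\in\dw{A}$ is in $\Q$ if and only if $\Hom_K(Q,Y)=0$ for all $Y\in\Q^\perp$.
\item If two terms of a short exact sequence in $\dw{A}$ lie in $\Q$, so does the
third.
\item If $\Q$ is complete, there is a hereditary Hovey triple
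$\class{M}(\Q)=(\Q,\class{W},\dg{B})$ with $\Q\cap\class{W}=\til{A}$. Its core
consists of the contractible complexes with components in
$\class{A}\cap\class{B}$. Its homotopy category is equivalent to the Verdier
quotient $\D(\Q)=K(\Q)/K(\til{A})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\til{A}\subseteq\Q$ we have $\Q^\perp\subseteq\dg{B}$, and (1) follows
from \eqref{eq-ext}. For $Y\in\dw{B}$, the functor $\Hom^\bullet(-,Y)$ is exact
on short exact sequences in $\dw{A}$. So (1) implies (2). In particular $\Q$ is
closed under kernels of epimorphisms, and the cotorsion pair is hereditary.

By (1), a complex in $\Q\cap\Q^\perp$ is contractible with components in
$\class{A}\cap\class{B}$. Conversely, such a complex lies in $\til{A}$ and in
$\dw{B}\cap\class{N}(\Q)$. This description of $\Q\cap\Q^\perp$ also applies to
$\Q=\til{A}$, so Theorem~\ref{thm-gillespie}(1) gives the Hovey triple.

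A map in $\Q\cap\dg{B}$ factors through the core if and only if it is null
homotopic. Thus the homotopy category is $K(\Q\cap\dg{B})$. Each $Q\in\Q$ embeds
in some $Q'\in\Q\cap\dg{B}$ with cokernel in $\til{A}$. The cone of $Q\to Q'$ is
an extension of this cokernel by a contractible complex in $\dw{A}$, so it is in
$\til{A}$. As $\Hom_K(\til{A},\dg{B})=0$, the functor
$K(\Q\cap\dg{B})\to\D(\Q)$ is an equivalence.
\end{proof}

\begin{proposition}\label{prop-recollement}
Let $\Q_1$ be admissible, and suppose that it contains every complex in $\dg{A}$
which is quasi-isomorphic to a complex in $\Q_1$. Put $\Q_2=\Q_1\cap\E$ and
$\Q_3=\Q_1\cap\dg{A}$. If the three classes are complete, then the model
structures $\class{M}_i=\class{M}(\Q_i)$ give a recollement
\[
\Ho(\class{M}_2)\longrightarrow\Ho(\class{M}_1)\longrightarrow\Ho(\class{M}_3).
\]
Moreover, $\Ho(\class{M}_3)$ is equivalent to the full subcategory of $\D(\G)$
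on the complexes in $\Q_1$, and the second functor sends a complex in $\Q_1$ to
itself.
\end{proposition}

\begin{proof}
Given $Q\in\Q_1$, choose an exact sequence $0\to L\to P\to Q\to0$ with
$P\in\dg{A}$ and $L\in\til{B}$. By hypothesis $P\in\Q_3$, and
$L\in\Q_3^\perp\subseteq\class{W}_3$. Therefore $Q\in\class{W}_3$ if and only if
$P\in\Q_3\cap\class{W}_3=\til{A}$. Since $\til{A}=\dg{A}\cap\E$, this holds if
and only if $Q$ is exact. So $\class{W}_3\cap\Q_1=\Q_2$, and
Theorem~\ref{thm-gillespie}(2) applies.

Now $\Ho(\class{M}_3)\simeq K(\Q_3\cap\dg{B})$ is a full subcategory of
$K(\dg{A}\cap\dg{B})\simeq\D(\G)$. The map $P\to Q$ is both a quasi-isomorphism
and a weak equivalence of $\class{M}_3$. This gives the last statement.
\end{proof}

\section{Models for mock homotopy categories on a scheme}

Let $X$ be any scheme. In this section $\G$ is the category of presheaves of
$\OO$-modules on the poset of affine opens of $X$. Its objects are families of
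$\OO(U)$-modules $M(U)$ with compatible restriction maps. Following
\cite{enochs-estrada}, we regard $\Qco(X)$ as the full subcategory on which the
maps
\begin{equation}\label{eq-basechange}
\OO(V)\otimes_{\OO(U)}M(U)\longrightarrow M(V),\qquad V\subseteq U,
\end{equation}
are isomorphisms. Define $P_U\in\G$ by $P_U(V)=\OO(V)$ if $V\subseteq U$, and
$P_U(V)=0$ otherwise. Then $\Hom(P_U,M)=M(U)$, so the $P_U$ are finitely
generated projective generators. In particular, Lemma~\ref{lemma-purity} applies
to $\G$ and to $\Ch(\G)$. Tensor products in $\G$ are formed on each affine open.

Let $\class{F}$ be the class of those $M\in\G$ for which every $M(U)$ is flat. It
is defined by the vanishing of functors $\operatorname{Tor}_1(N,M(U))$, and it is
closed under extensions and kernels of epimorphisms. By Lemma~\ref{lemma-purity}
it is the left class of a complete hereditary cotorsion pair
$(\class{F},\class{C})$. A complex $M\in\dw{F}$ is in $\til{F}$ if and only if
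every $M(U)$ is pure exact.

\begin{lemma}\label{lemma-kflat}
A complex $M\in\dw{F}$ is in $\dg{F}$ if and only if every $M(U)$ is K-flat.
\end{lemma}

\begin{proof}
Choose an exact sequence $0\to L\to P\to M\to0$ in which $L$ is exact and $P$ is
a transfinite extension of complexes $S^n(P_V)$. Then $P\in\dg{F}$, every $P(U)$
is K-flat, and $L\in\dw{F}$. By Lemma~\ref{lemma-admissible}(2), $M\in\dg{F}$ if
and only if $L\in\dg{F}\cap\E=\til{F}$. By Section~\ref{subsec-purity}, this
holds if and only if every $L(U)$ is K-flat, that is, if and only if every
$M(U)$ is K-flat.
\end{proof}

Let $\D_{qc}(\G)$ be the full subcategory of $\D(\G)$ on the complexes for which
the maps \eqref{eq-basechange} are quasi-isomorphisms. The following description
of $\D_{qc}(X)$ is known (see \cite{stacks}); we include the short proof.

\begin{lemma}\label{lemma-dqc}
The functor $N\mapsto(U\mapsto R\Gamma(U,N))$ is an equivalence
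$\D_{qc}(X)\to\D_{qc}(\G)$.
\end{lemma}

\begin{proof}
On the full derived categories this functor is right adjoint to the exact
sheafification functor $a$. For affine $U$, the functors $M\mapsto M^\sim$ and
$R\Gamma(U,-)$ are inverse equivalences between $\D(\OO(U))$ and $\D_{qc}(U)$
\cite[Tag~06Z0]{stacks}. It follows that our functor takes $\D_{qc}(X)$ to
$\D_{qc}(\G)$. If $M\in\D_{qc}(\G)$, then $M(U)^\sim\to(aM)|_U$ is a
quasi-isomorphism, since its stalks are direct limits of the maps
\eqref{eq-basechange}. So $aM\in\D_{qc}(X)$. The affine case now shows that the
unit and the counit are isomorphisms on these subcategories.
\end{proof}

\begin{definition}
Let $\Q_1$ be the class of those $M\in\dw{F}$ for which every map
\eqref{eq-basechange} is a pure quasi-isomorphism. Put $\Q_2=\Q_1\cap\E$ and
$\Q_3=\Q_1\cap\dg{F}$, and define
\[
K_m(X)=K(\Q_1)/K(\til{F}),\qquad K_{m,ac}(X)=K(\Q_2)/K(\til{F}).
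\]
\end{definition}

\begin{theorem}\label{thm-main}
For every scheme $X$ there are hereditary abelian model structures
$\class{M}_i=(\Q_i,\class{W}_i,\dg{C})$ on $\Ch(\G)$, for $i=1,2,3$. Their
homotopy categories are $K_m(X)$, $K_{m,ac}(X)$ and $\D_{qc}(X)$ respectively,
and they form a recollement
\[
\begin{tikzcd}[column sep=large]
K_{m,ac}(X)\arrow[r] &
K_m(X)\arrow[r]\arrow[l,bend left=25]\arrow[l,bend right=25] &
\D_{qc}(X).\arrow[l,bend left=25]\arrow[l,bend right=25]
\end{tikzcd}
\]
\end{theorem}

\begin{proof}
Write $C_{U,V}(M)$ for the cone of \eqref{eq-basechange}. The class $\Q_1$ is the
common kernel of the functors
\[
M\mapsto\operatorname{Tor}_1^{\OO(U)}(N,M_n(U)),\qquad
M\mapsto H_n\bigl(N'\otimes_{\OO(V)}C_{U,V}(M)\bigr),
\]
where $N$ and $N'$ range over modules. For $\Q_2$ we add the functors
$H_n(M(U))$. For $\Q_3$, by Lemma~\ref{lemma-kflat}, we add the functors
$H_n(E\otimes_{\OO(U)}M(U))$ with $E$ an exact complex. All these functors
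preserve direct limits.

Short exact sequences of flat modules remain exact after tensoring, so each
$\Q_i$ is closed under extensions. Base change preserves pure exact complexes,
so each $\Q_i$ contains $\til{F}$, and hence the generators $D^n(P_U)$. By
Lemma~\ref{lemma-purity} the three classes are admissible and complete.

Clearly every complex in $\Q_1$ lies in $\D_{qc}(\G)$. Conversely, let
$P\in\dg{F}$ lie in $\D_{qc}(\G)$. Then $C_{U,V}(P)$ is exact, and it is K-flat
by Lemma~\ref{lemma-kflat}. So it is pure exact and $P\in\Q_1$. This verifies the
hypothesis of Proposition~\ref{prop-recollement}. Since every complex is
quasi-isomorphic to one in $\dg{F}$, it also shows that
$\Ho(\class{M}_3)\simeq\D_{qc}(\G)$. Lemmas~\ref{lemma-admissible}(3)
and~\ref{lemma-dqc} identify the homotopy categories.
\end{proof}

\subsection{Comparison with flat quasi-coherent sheaves}

Every complex of flat quasi-coherent sheaves lies in $\Q_1$. So there is a
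functor $\iota\colon\D(\Flat X)\to K_m(X)$, compatible with the functors to
$\D_{qc}(X)$. Part (2) of the next theorem adapts the argument of
\cite[Theorem~2.2]{slavik-stovicek} to complexes.

\begin{theorem}\label{thm-comparison}
Let $X$ be a scheme.
\begin{enumerate}
\item If $X$ is quasi-compact and semi-separated, then $\iota$ is an equivalence.
\item If $X$ is quasi-separated and $\iota$ is essentially surjective, then $X$
is semi-separated.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Fix a finite affine cover $U_1,\dots,U_r$. For a nonempty set of indices
$\sigma$, let $U_\sigma$ be the corresponding intersection. For $M\in\Q_1$ define
two complexes of presheaves by
\[
C^\sigma M(V)=\OO(V\cap U_\sigma)\otimes_{\OO(U_\sigma)}M(U_\sigma),\qquad
\widehat{C}^\sigma M(V)=M(V\cap U_\sigma).
\]
These make sense because $V\cap U_\sigma$ is affine. Both are in $\dw{F}$, and
$C^\sigma M$ is a complex of quasi-coherent sheaves. Let $CM$ and $\widehat{C}M$
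be the total complexes of the two finite alternating \v{C}ech complexes. The
functors $C$ and $\widehat{C}$ commute with suspensions and cones, and they
preserve $\til{F}$. There are natural maps
\[
M\longrightarrow\widehat{C}M\longleftarrow CM.
\]

We claim that both are pure quasi-isomorphisms on every affine $V$. For the
second, each $C^\sigma M(V)\to\widehat{C}^\sigma M(V)$ is a pure
quasi-isomorphism over $\OO(V\cap U_\sigma)$, and hence over $\OO(V)$. The first
factors as
\[
M(V)\longrightarrow C\OO(V)\otimes_{\OO(V)}M(V)\longrightarrow\widehat{C}M(V).
\]
The augmented \v{C}ech complex $\OO(V)\to C\OO(V)$ is a bounded exact complex of
flat modules, so the left map is a pure quasi-isomorphism. The right map is a
finite totalization of maps \eqref{eq-basechange}, so it is one too. This proves
the claim.

Thus $C$ induces a functor $K_m(X)\to\D(\Flat X)$ with $\iota C\cong\mathrm{id}$.
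If $M$ is a complex of flat quasi-coherent sheaves, then $CM=\widehat{C}M$, and
the first map gives $\mathrm{id}\cong C\iota$.

(2) Let $U$ and $V$ be affine opens and put $W=U\cap V$. As $W$ is quasi-compact,
$W=U_{f_1}\cup\dots\cup U_{f_n}$ for some $f_i\in\OO(U)$. Let $K$ be the Koszul
complex on the $f_i$, and let $j\colon U\to X$ be the inclusion. The morphism $j$
is quasi-compact and quasi-separated, so $Rj_*K^\sim\in\D_{qc}(X)$. Its derived
sections are $K$ over $U$, and $R\Gamma(W,K^\sim)=0$ over $V$. Represent it by
$P\in\Q_3$.

Consider the functors
\[
\Phi_U(M)=\OO(W)\otimes_{\OO(U)}M(U),\qquad
\Phi_V(M)=\OO(W)\otimes_{\OO(V)}M(V).
\]
They take $\til{F}$ to exact complexes, so they induce functors
$K_m(X)\to\D(\mathbb{Z})$. Since $P(U)$ and $P(V)$ are K-flat, we have
$\Phi_U(P)\cong\OO(W)\otimes K$ and $\Phi_V(P)=0$.

If $F$ is a complex of flat quasi-coherent sheaves, then
$\Phi_U(F)\cong\Gamma(W,F)\cong\Phi_V(F)$. Indeed, this is clear for free
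modules, and it extends to flat ones because $\Gamma(W,-)$ preserves direct
limits \cite[Lemma~2.1]{slavik-stovicek}. So if $P\cong\iota F$, then
$\OO(W)\otimes K$ is exact. Hence the $f_i$ generate the unit ideal of $\OO(W)$.
The opens $W_{f_i}=U_{f_i}$ are affine, so $W$ is affine
\cite[Exercise~II.2.17]{hartshorne}.
\end{proof}

\begin{remark}
For quasi-compact semi-separated $X$ we have $\D(\Qco X)\simeq\D_{qc}(X)$. So by
(1), Theorem~\ref{thm-main} gives the recollement of \cite{murfet} and
\cite[Theorem~4.5]{gillespie-mock}. In particular
$K_m(\operatorname{Spec}R)\simeq K(\Proj R)$.

In general we cannot stay inside $\Qco(X)$. An abelian model structure on
$\Ch(\Qco X)$ whose cofibrant objects are complexes of flat sheaves forces the
flat sheaves to generate. The recollement itself can also fail for
$\D(\Flat X)$. Let $X=U\cup V$ be the affine plane with a doubled origin. Then
$\OO(U)=\OO(W)=\OO(V)$, so $F(U)\cong F(V)$ for every complex $F$ of flat
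quasi-coherent sheaves. The skyscraper sheaf at one origin is therefore not
quasi-isomorphic to any such complex.
\end{remark}

\subsection{Compact generation}

For a coherent ring $R$, the category $K(\Proj R)$ is compactly generated by the
duals of resolutions of finitely presented modules. This is due to J{\o}rgensen
\cite{jorgensen} and Neeman \cite{neeman-flat}. We will show that these duals can
be chosen compatibly over all affine opens. We work in $\D(\dw{F})$, which
contains $K_m(X)$ as a full subcategory. Coproducts in both categories are
computed componentwise. For $N\in\G$, tensoring with $N$ induces a functor
$\D(\dw{F})\to\D(\G)$.

\begin{lemma}\label{lemma-dual}
Suppose that $\OO(U)$ is coherent for every affine open $U$. For each finitely
presented quasi-coherent sheaf $N$ there are a complex $N^\vee\in\Q_1$ and
isomorphisms
\[
\Hom_{\D(\dw{F})}(P\otimes N^\vee,M)\cong\Hom_{\D(\G)}(P,N\otimes M),
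\]
natural in $M\in\D(\dw{F})$ and in K-projective complexes of projectives $P$.
\end{lemma}

\begin{proof}
Let $\G_U$ be the analogue of $\G$ for the affine scheme $U$. Each $L\in\G_U$ is
canonically a quotient of $\bigoplus_{V\subseteq U}\bigoplus_{x\in L(V)}P_V$.
Applying this to $N|_U$ and then to the successive kernels gives a projective
resolution $B_U\to N|_U$. For $V\subseteq U$ the construction gives maps of
resolutions $B_V\to B_U|_V$, and these are compatible with composition. So
\[
N^\vee(U)=\Hom^\bullet_{\G_U}(B_U,\OO|_U)
\]
defines a complex of presheaves. The components of $N^\vee(U)$ are products of
modules $\OO(V)$ with $V\subseteq U$. They are flat because $\OO(U)$ is coherent.

Choose a resolution $F\to N(U)$ by finitely generated free modules, and let
$F^*=\Hom^\bullet(F,\OO(U))$. Then $\OO|_U\otimes_{\OO(U)}F$ is another
projective resolution of $N|_U$ in $\G_U$. A comparison map $c$ from $B_U$ to
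this resolution induces a homotopy equivalence $c^*\colon F^*\to N^\vee(U)$. For
$V\subseteq U$, the composite of $B_V\to B_U|_V$ with $c|_V$ is again a
comparison map of projective resolutions. Hence the composite
\[
\OO(V)\otimes F^*\longrightarrow\OO(V)\otimes N^\vee(U)\longrightarrow N^\vee(V)
\]
is a homotopy equivalence. So is its second factor, and thus $N^\vee\in\Q_1$.

The map $N(U)\otimes N^\vee(U)\to\Hom^\bullet_{\G_U}(B_U,N|_U)$ is natural in
$U$. It is a homotopy equivalence, because $c$ identifies it up to homotopy with
$N(U)\otimes F^*\cong\Hom^\bullet(F,N(U))$. Both complexes vanish in positive
degrees, so the $0$-cycles of $N(U)\otimes N^\vee(U)$ are naturally the
endomorphisms of $N|_U$. The identity endomorphisms therefore define a chain map
$\eta\colon\OO\to N\otimes N^\vee$. We show that
$f\mapsto(N\otimes f)\circ(P\otimes\eta)$ is the required isomorphism.

Both sides are cohomological in $P$ and turn coproducts into products. So it is
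enough to treat $P=P_U$ and all $M$. By the above,
$P_U\otimes_{\OO(U)}F^*\to P_U\otimes N^\vee$ is an isomorphism in $\D(\dw{F})$.
The functor $P_U\otimes_{\OO(U)}-$ is left adjoint to evaluation at $U$. Both
preserve complexes of flats and pure exactness, so the adjunction passes to the
Verdier quotients. Since $F^*$ is a complex of projectives, it has no nonzero
maps in the homotopy category to pure exact complexes of flats. The left hand
side is therefore $H_0\Hom^\bullet(F^*,M(U))$. Our map is induced by the
augmentation
\[
\Hom^\bullet(F^*,M(U))=\operatorname{Tot}^{\Pi}(F\otimes M(U))
\longrightarrow N(U)\otimes M(U).
\]
Each $F\otimes M_n(U)$ is a left resolution of $N(U)\otimes M_n(U)$, because
$M_n(U)$ is flat. The augmentation of the product totalization is thus a
quasi-isomorphism.
\end{proof}

\begin{theorem}\label{thm-compact}
Let $X$ be quasi-compact and quasi-separated, and suppose that $\OO(U)$ is
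coherent for every affine open $U$. Then the three categories in
Theorem~\ref{thm-main} are compactly generated.
\end{theorem}

\begin{proof}
The category $\D_{qc}(X)$ has a compact generator
\cite[Theorem~3.1.1]{bondal-vdb}. Represent it by a K-projective complex of
projectives $P$ in $\Ch(\G)$, so that $P\in\Q_3$. Let $N$ range over the finitely
presented quasi-coherent sheaves. A tensor product of pure quasi-isomorphisms is
a pure quasi-isomorphism, so $P\otimes N^\vee\in\Q_1$.

The functor $N\otimes-$ takes $K_m(X)$ to $\D_{qc}(\G)$ and preserves coproducts.
By Lemma~\ref{lemma-dual}, $P\otimes N^\vee$ is compact in $K_m(X)$. Suppose that
$M\in K_m(X)$ receives no nonzero maps from the suspensions of these objects. The
same lemma shows that $N\otimes M$ is exact for every $N$. Every finitely
presented $\OO(U)$-module is of the form $N(U)$ \cite[\S6.9]{ega}. Hence every
$M(U)$ is pure exact, and $M=0$ in $K_m(X)$.

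Finally, the inclusion $K_{m,ac}(X)\to K_m(X)$ is fully faithful and preserves
coproducts. Its left adjoint therefore takes a set of compact generators to a
set of compact generators.
\end{proof}

\section{Generalizations}

\subsection{Cotorsion pairs without a cogenerating set}

We return to an arbitrary complete hereditary cotorsion pair
$(\class{A},\class{B})$ in a Grothendieck category $\G$. We will prove the
completeness of an admissible class from the existence of preenvelopes, which
need not be special. The main step is to recognize the complexes in $\dw{A}$ up
to homotopy equivalence.

\begin{lemma}\label{lemma-swindle}
Suppose that $\Hom_K(Y,T)=0$ for all $T\in\class{N}(\dw{A})$. Then $Y$ is
homotopy equivalent to a complex in $\dw{A}$.
\end{lemma}

\begin{proof}
Choose an exact sequence $0\to L\to P\to Y\to0$ with $P\in\til{A}$ and
$L\in\dg{B}$. Let $T$ be its total complex, so
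$T_n=Y_n\oplus P_{n-1}\oplus L_{n-2}$. For $Q\in\dw{A}$ the sequence stays exact
under $\Hom^\bullet(Q,-)$. Hence $T\in\class{N}(\dw{A})$, and the inclusion
$Y\to T$ is null homotopic. Let $h$ be the $Y$-component of a null homotopy. Then
$1-dh-hd\colon Y_n\to Y_n$ factors through $P_n$. So $Y$ is contractible over the
additive quotient $\overline{\G}$ of $\G$ by the maps which factor through
$\class{A}$. Note that $\G\to\overline{\G}$ preserves coproducts, because
$\class{A}$ is closed under coproducts.

For a graded object $Z$ put $D(Z)=\bigoplus_nD^n(Z_n)$. Over $\G$ and over
$\overline{\G}$, chain maps out of $D(Z)$ correspond to graded maps out of $Z$.
In particular, they lift from $\overline{\G}$ to $\G$. The degreewise split
sequence $0\to\Sigma^{-1}Y\to D(Y)\to Y\to0$ splits in $\Ch(\overline{\G})$,
since $Y$ is contractible there. Let $D$ be the coproduct of countably many
copies of $D(Y)$. By the Eilenberg swindle, $D\cong Y\oplus D$ in
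$\Ch(\overline{\G})$. Lift this isomorphism to a chain map
$\varphi\colon D\to Y\oplus D$ over $\G$.

Choose $\class{A}$-precovers $Z_n\to(Y\oplus D)_n$, and let
$p\colon D(Z)\to Y\oplus D$ be the corresponding chain map. Put
\[
\pi=(\varphi,p)\colon D\oplus D(Z)\longrightarrow Y\oplus D.
\]
For each $n$ there is a map $\psi$ such that $1-\varphi_n\psi$ factors through
$\class{A}$, and hence through $p_n$. So $\pi_n$ is a split epimorphism. It is
also an isomorphism in $\overline{\G}$. Its kernel is therefore zero in
$\overline{\G}$, which means that it is a retract of an object of $\class{A}$.
Thus $\ker\pi\in\dw{A}$. Since $D$ and $D(Z)$ are contractible, $Y$ is homotopy
equivalent to $\Sigma\ker\pi$.
\end{proof}

\begin{theorem}\label{thm-criterion}
An admissible class $\Q$ is complete if and only if every complex has an
$\class{N}(\Q)$-preenvelope in $K(\G)$.
\end{theorem}

\begin{proof}
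Write $\class{N}=\class{N}(\Q)$. Suppose that $\Q$ is complete, and take an exact
sequence $0\to W\to Q\to M\to0$ with $Q\in\Q$ and $W\in\Q^\perp$. For $Q'\in\Q$
the map $\Hom^\bullet(Q',Q)\to\Hom^\bullet(Q',M)$ is surjective with exact
kernel. So the cone of $Q\to M$ lies in $\class{N}$, and the map from $M$ to this
cone is a preenvelope.

Conversely, assume that preenvelopes exist. The subcategory $\class{N}$ of
$K(\G)$ is thick, and idempotents split in $K(\G)$ because it has coproducts. In
a triangulated category with split idempotents, the inclusion of a thick
preenveloping subcategory has a left adjoint. This is the dual of
\cite[Proposition~1.4]{neeman-adjoints}. So for $B\in\dg{B}$ there is a triangle
\[
Y\longrightarrow B\longrightarrow T\longrightarrow\Sigma Y
\]
with $T\in\class{N}$ and $\Hom_K(Y,\class{N})=0$. Since
$\class{N}(\dw{A})\subseteq\class{N}$, Lemma~\ref{lemma-swindle} lets us assume
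that $Y\in\dw{A}$. Then $Y\in\Q$ by Lemma~\ref{lemma-admissible}(1).

Embed $Y$ in some $Y'\in\dg{B}$ with cokernel in $\til{A}$. Then $Y'\in\Q$, and
the cone $A$ of $Y\to Y'$ lies in $\til{A}$. The functor $\Hom_K(A,-)$ kills all
suspensions of $B$, $T$ and $Y'$. It therefore kills all suspensions of $Y$, and
so it kills $A$. Thus $A$ is contractible, and we may replace $Y$ by $Y'$.

The cone $C$ of $Y'\to B$ now has components in $\class{B}$ and is homotopy
equivalent to $T$. By Lemma~\ref{lemma-admissible}(1), $C\in\Q^\perp$. We have an
exact sequence $0\to B\to C\to\Sigma Y'\to0$.

An arbitrary complex $M$ embeds in some $B\in\dg{B}$ with cokernel in $\til{A}$.
The cokernel of $M\to B\to C$ is an extension of two complexes in $\Q$, so it is
in $\Q$. This gives enough injectives. The class $\Q$ is generating since it
contains $\til{A}$, so enough projectives follow by Salce's pushout argument.
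\end{proof}

The \emph{weak Vop\v{e}nka principle} (WVP) states that the opposite of the
category of ordinals has no full embedding into the category of graphs. By
\cite[Corollary~I.15]{adamek-rosicky} and \cite{wilson}, it is equivalent to the
following statement: in a locally presentable category, every class closed under
products and retracts is preenveloping. The idea of using such a principle to
produce adjoints between homotopy categories comes from \cite{cgr, cg}.

\begin{corollary}\label{cor-wvp}
Assume WVP, and let $(\class{A},\class{B})$ be a hereditary cotorsion pair in a
Grothendieck category $\G$. The following are equivalent.
\begin{enumerate}
\item The pair $(\class{A},\class{B})$ is complete.
\item There are hereditary abelian model structures
\[
\class{M}_1=(\dw{A},\class{W}_1,\dg{B}),\quad
\class{M}_2=(\ex{A},\class{W}_2,\dg{B}),\quad
\class{M}_3=(\dg{A},\E,\dg{B}).
\]
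\end{enumerate}
In this case every admissible class is complete, and there is a recollement
$\Ho(\class{M}_2)\to\Ho(\class{M}_1)\to\D(\G)$.
\end{corollary}

\begin{proof}
Assume (1). For any admissible $\Q$, the class $\class{N}(\Q)$ is closed under
products and retracts in the locally presentable category $\Ch(\G)$. By WVP it is
preenveloping there, and hence in $K(\G)$. So $\Q$ is complete by
Theorem~\ref{thm-criterion}. Now apply Proposition~\ref{prop-recollement} with
$\Q_1=\dw{A}$.

Assume (2). The degree zero parts of the approximation sequences of $S^0(M)$ in
$\class{M}_1$ are approximation sequences of $M$ for $(\class{A},\class{B})$.
\end{proof}

\begin{remark}
Take the projective cotorsion pair over any ring. The totally acyclic complexes
of projectives form an admissible class, being the part of $\ex{A}$ which is left
orthogonal to the spheres on projectives. Under WVP there is thus a precover
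$Q\to S^0(M)$ by such a complex. Then $Q_0/dQ_1\to M$ is a Gorenstein projective
precover. Cox \cite{cox} obtained such precovers from the full Vop\v{e}nka
principle, which is strictly stronger than WVP \cite{wilson}. See
\cite{cortes-saroch} for another large cardinal proof.
\end{remark}

\subsection{A counterexample outside Grothendieck categories}
\label{subsec-counterexample}

The completeness of $(\dg{A},\til{B})$ and $(\til{A},\dg{B})$ requires no
cogenerating set, and one might hope for a purely formal proof that $\dw{A}$ is
complete as well. The next result rules this out. It is a theorem of ZFC. The end
of the proof is Lambek's fixed point argument \cite{lambek}.

\begin{proposition}\label{prop-counterexample}
There is a bicomplete abelian category with a projective generator and exact
products in which some complex has no precover by a complex of projectives. In
particular, $\class{M}_1$ does not exist for its projective cotorsion pair.
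\end{proposition}

\begin{proof}
Let $k=\mathbb{F}_2$ and let $V\mapsto V^{**}$ be the double dual, an exact
functor on vector spaces. An object of our category is a family of vector spaces
$(M^n)_{n\in\mathbb{Z}}$ with maps $\partial\colon(M^n)^{**}\to M^{n+1}$
satisfying $\partial\circ\partial^{**}=0$. Morphisms are families of linear maps
commuting with $\partial$. Kernels, cokernels and products are computed for each
$n$ separately. So the category is abelian, with exact products.

The forgetful functor to graded spaces has a left adjoint $T$, given by
$T(V)^n=V^n\oplus(V^{n-1})^{**}$. Here $\partial$ maps $(V^n)^{**}$ identically
to the second summand of $T(V)^{n+1}$ and is zero on the rest. The objects $T(V)$
are projective, and $T((k)_{n\in\mathbb{Z}})$ is a generator. Coproducts of
objects $T(V)$ exist, and every object is the cokernel of a map between two of
them. So all coproducts exist.

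Put $\tau^nM=M^n/\operatorname{im}\partial$. For $P$ of the form $T(V)$, and
hence for every projective $P$, the map $\partial$ induces a natural exact
sequence
\begin{equation}\label{eq-tau}
0\longrightarrow(\tau^{n-1}P)^{**}\longrightarrow P^n\longrightarrow\tau^nP
\longrightarrow0.
\end{equation}

By a \emph{coalgebra} we mean a family of vector spaces $C_n$ with linear maps
$\varepsilon\colon C_n\to k$ and $\delta\colon C_n\to C_{n-1}^{**}$. Let $S$ be
the complex with zero differential whose component in degree $n$ is the simple
object $k$ placed at the index $n$. A chain map $P\to S$ from a complex of
projectives determines a coalgebra, functorially for maps over $S$. Namely,
$C_n=H_n(\tau^nP)$, the map $\varepsilon$ is induced by $P\to S$, and $\delta$ is
the connecting map of \eqref{eq-tau}.

Every coalgebra $C$ arises in this way. Let $P_n$ be $T$ applied to $C_n$ placed
at the index $n$. Let $P_n\to P_{n-1}$ and $P_n\to S_n$ be adjoint to $\delta$
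and $\varepsilon$. The differential squares to zero because $(P_{n-2})^n=0$, and
$P\to S$ is a chain map because $(S_{n-1})^n=0$.

Suppose now that $S$ has a precover by a complex of projectives. Its coalgebra
then receives a morphism from every coalgebra. Call a graded subspace $Z$ of a
coalgebra \emph{null} if $\varepsilon Z=0$ and $\delta Z_n\subseteq Z_{n-1}^{**}$
for all $n$. Sums of null subspaces are null. Dividing by the largest one, we
obtain a coalgebra $C$ which receives a morphism from every coalgebra and has no
nonzero null subspace. The difference of two parallel morphisms into $C$ has null
image, so these morphisms are unique.

Put $C'_n=k\oplus C_{n-1}^{**}$ and $\gamma=(\varepsilon,\delta)\colon C\to C'$.
Make $C'$ a coalgebra using $\mathrm{pr}_1$ and $\gamma^{**}\circ\mathrm{pr}_2$,
so that $\gamma$ is a morphism. Let $g\colon C'\to C$ be the unique morphism.
Then $g\gamma=1$ by uniqueness, and
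\[
\gamma g=(\varepsilon g,\delta g)
=(\mathrm{pr}_1,(g\gamma)^{**}\circ\mathrm{pr}_2)=1.
\]
So $C_n\cong k\oplus C_{n-1}^{**}$ for every $n$. But
$\dim(k\oplus V^{**})>\dim V$ for every vector space $V$. Hence
$\dim C_0>\dim C_{-1}>\cdots$ is an infinite decreasing sequence of cardinals,
which is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{adamek-rosicky} J. Ad\'amek and J. Rosick\'y, \emph{On injectivity in
locally presentable categories}, Trans. Amer. Math. Soc. 336 (1993).

\bibitem{bazzoni-tarantino} S. Bazzoni and M. Tarantino, \emph{Recollements from
cotorsion pairs}, arXiv:1712.04781.

\bibitem{bondal-vdb} A. Bondal and M. Van den Bergh, \emph{Generators and
representability of functors in commutative and noncommutative geometry}, Mosc.
Math. J. 3 (2003).

\bibitem{bravo-etal} D. Bravo, E. Enochs, A. Iacob, O. Jenda and J. Rada,
\emph{Cotorsion pairs in $\mathbf{C}(R\text{-Mod})$}, Rocky Mountain J. Math. 42
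(2012).

\bibitem{cg} C. Casacuberta and J. J. Guti\'errez, \emph{Homotopy reflectivity is
equivalent to the weak Vop\v{e}nka principle}, arXiv:2410.21244.

\bibitem{cgr} C. Casacuberta, J. J. Guti\'errez and J. Rosick\'y, \emph{Are all
localizing subcategories of stable homotopy categories coreflective?}, Adv. Math.
252 (2014).

\bibitem{cortes-saroch} M. Cort\'es-Izurdiaga and J. \v{S}aroch, \emph{The
cotorsion pair generated by the Gorenstein projective modules and
$\lambda$-pure-injective modules}, arXiv:2104.08602.

\bibitem{cox} S. Cox, \emph{Maximum deconstructibility in module categories},
arXiv:2012.11084.

\bibitem{enochs-estrada} E. Enochs and S. Estrada, \emph{Relative homological
algebra in the category of quasi-coherent sheaves}, Adv. Math. 194 (2005).

\bibitem{estrada-slavik} S. Estrada and A. Sl\'avik, \emph{Quillen equivalent
models for the derived category of flats and the resolution property},
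arXiv:1708.05913.

\bibitem{gillespie-triples} J. Gillespie, \emph{How to construct a Hovey triple
from two cotorsion pairs}, Fund. Math. 230 (2015).

\bibitem{gillespie-mock} J. Gillespie, \emph{Models for mock homotopy categories
of projectives}, Homology Homotopy Appl. 18 (2016). Numbering as in
arXiv:1412.4082.

\bibitem{ega} A. Grothendieck and J. Dieudonn\'e, \emph{\'El\'ements de
g\'eom\'etrie alg\'ebrique I}, Springer, 1971.

\bibitem{hartshorne} R. Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem{holm-jorgensen} H. Holm and P. J{\o}rgensen, \emph{Covers, precovers,
and purity}, Illinois J. Math. 52 (2008).

\bibitem{jorgensen} P. J{\o}rgensen, \emph{The homotopy category of complexes of
projective modules}, Adv. Math. 193 (2005).

\bibitem{lambek} J. Lambek, \emph{A fixpoint theorem for complete categories},
Math. Z. 103 (1968).

\bibitem{murfet} D. Murfet, \emph{The mock homotopy category of projectives and
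Grothendieck duality}, Ph.D. thesis, Australian National University, 2007.

\bibitem{neeman-flat} A. Neeman, \emph{The homotopy category of flat modules, and
Grothendieck duality}, Invent. Math. 174 (2008).

\bibitem{neeman-adjoints} A. Neeman, \emph{Some adjoints in homotopy categories},
Ann. of Math. 171 (2010).

\bibitem{positselski-cosheaves} L. Positselski, \emph{Contraherent cosheaves},
arXiv:1209.2995.

\bibitem{positselski-pair} L. Positselski, \emph{Coderived and contraderived
categories for a cotorsion pair, flat-type cotorsion pairs, and relative
periodicity}, arXiv:2509.07645.

\bibitem{slavik-stovicek} A. Sl\'avik and J. \v{S}\v{t}ov\'{\i}\v{c}ek, \emph{On
flat generators and Matlis duality for quasicoherent sheaves}, arXiv:1902.05740.

\bibitem{stacks} The Stacks Project Authors, \emph{The Stacks Project}, chapter
``Derived categories of schemes''.

\bibitem{wilson} T. M. Wilson, \emph{Weak Vop\v{e}nka's Principle does not imply
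Vop\v{e}nka's Principle}, Adv. Math. 363 (2020).

\bibitem{yang-ding} X. Yang and N. Ding, \emph{On a question of Gillespie}, Forum
Math. 27 (2015).

\end{thebibliography}

\end{document}
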